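\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Hybrid Theorem of Kumchev and Petrov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c>5$ be a non-integer. Kumchev and Petrov proved that every large real number is close to a sum of about $4c\log c$ terms $p^c$, where the $p$ are Piatetski-Shapiro primes of index $\gamma>1-(8c^2+12c+12)^{-1}$. We give a short proof of a slightly stronger statement. It handles all its Type I and Type II sums with one lemma and needs no major arc analysis.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\gamma<1$, write
\[ \mathcal N_\gamma=\big\{ \lfloor m^{1/\gamma}\rfloor : m\in\mathbb N \big\}. \]
In 1953, Piatetski-Shapiro \cite{PS53} found the asymptotic number of primes in $\mathcal N_\gamma$ for $\gamma>11/12$, and these primes now carry his name. By work of Rivat and Wu \cite{RW01}, there are infinitely many of them when $\gamma>205/243$.

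A year earlier, he had considered \cite{PS52} the inequality
\begin{equation}\label{eq:PS}
\big|p_1^c+\dots+p_s^c-N\big|<\eps
\end{equation}
for a non-integer $c>1$, and had shown that about $4c\log c$ prime variables suffice when $c$ is large. Later work has concentrated on small $c$ and few variables; see Tolev \cite{To92} and Baker \cite{Ba20}.

Kumchev and Petrov \cite{KP19} combined the two problems. Their main result \cite[Theorem~1]{KP19} solves \eqref{eq:PS}, with $\eps=(\log N)^{-1}$, in primes from $\mathcal N_\gamma$ when
\[ c>5,\qquad 1-\gamma<(8c^2+12c+12)^{-1},\qquad s\ge 4c\log c+\tfrac43c+10. \]
We know of no other proof. Here we give a simpler one, in the following form, which contains their statement.

\begin{theorem}\label{thm1}
Suppose that $c>5$ is not an integer, put $\rho=(8c^2+12c+12)^{-1}$, and let $1-\rho<\gamma<1$. There is an $\eta=\eta(c,\gamma)>0$ such that, for each integer $s\ge 4c\log c+\frac65c+10$ and all sufficiently large real $N$, one can find primes $p_1,\dots,p_s\in\mathcal N_\gamma$ with
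\[ \big|p_1^c+\dots+p_s^c-N\big|<N^{-\eta}. \]
\end{theorem}

From \cite{KP19} we keep the division of the variables into three groups: one is estimated pointwise, some are compared with integers in an even moment, and the rest lie in diminishing ranges. We also keep the Type I and Type II ranges, and the use of Heath-Brown's derivative estimate \cite{HB17}, which Akbal and G\"ulo\u glu \cite{AG18} had applied to a related problem. The simplification comes from three changes.

First, we replace the indicator function of $\mathcal N_\gamma$ by a smooth weight supported on that set. The only phases that occur are then $\alpha x^c+\beta x^\gamma$. This family is closed under dilation and subtraction, so one lemma covers Weyl sums, Type I sums and Type II sums. Vaaler's approximation, the shifted phases $(x+1)^\gamma$ and the Weyl--van der Corput inequality are not needed.

Second, the two terms of such a phase cannot cancel in both its third and its fourth derivative, for reasons of sign. We choose the order of the derivative accordingly. This removes the subdivisions of intervals and the auxiliary derivative tests used in \cite{KP19}.

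Third, we do not evaluate a major arc. We show that the weighted number $R(y)$ of solutions with target $y$ is almost constant on a long interval around $N$. Its average over that interval is large because short intervals contain primes. This replaces the separate major arc estimate for the Piatetski-Shapiro error term, the approximation taken from \cite[Lemma~14]{To92}, the mean-square estimates and the singular integral.

Smoothing a condition on fractional parts goes back to Vinogradov \cite{Vi54}, diminishing ranges are classical (see \cite{Va97}), and comparing a count with its average over a wider window is a familiar device. We claim no novelty for these tools. The weak result on Piatetski-Shapiro primes in short intervals that we need is proved below; Guo and Guo \cite{GG26} have much stronger ones.

We quote four general results, each stated where it is used: Heath-Brown's derivative estimate, Heath-Brown's identity, the Kusmin--Landau inequality and Hoheisel's theorem. No result of \cite{KP19} is assumed. The theorems of that paper on exponents $c$ near $1$ are not discussed here.

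\medskip

\paragraph*{\em Notation.}
Throughout, $c,\gamma,\rho$ are as in Theorem \ref{thm1}, and $\nu=(c^2+3c+2)^{-1}$. Since $c>5$, we have $\nu<1/42$ and $\rho<\nu/6$. We fix $\delta>0$ sufficiently small in terms of $c$ and $\gamma$; in particular, $\delta<\rho-(1-\gamma)$. Estimates involving $\eps$ hold for every $\eps>0$, and implied constants may depend on $c,\gamma,\delta,\eps$. The letter $p$ denotes a prime, $X$ is large, $e(x)=e^{2\pi ix}$, and $x\sim X$ means $X/2<x\le X$. We put $(a)_r=a(a-1)\cdots(a-r+1)$.

We fix an even function $\phi\in C^\infty(\mathbb R)$, supported in $[-1,1]$, with $\phi\ge0$, $\widehat\phi\ge0$ and $\widehat\phi(0)=1$. The convolution square of a suitable even bump function will do. Its transform $\widehat\phi$ decays faster than any power. For $\tau>0$, we write
\[ \phi_\tau(x)=\tau^{-1}\phi(x/\tau)=\int_{\mathbb R}e(\theta x)\,\widehat\phi(\tau\theta)\,d\theta. \]

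\section{Lemmas}

\begin{lemma}\label{l1}
Let $r\ge3$ be a fixed integer, $K\ge1$ and $F>0$. Suppose that the real function $f$ has $r$ continuous derivatives on an interval $I$ of length $O(K)$, and that $|f^{(r)}(x)|\asymp FK^{-r}$ there. Then
\[ \sum_{k\in I}e(f(k))\ll K^{1+\eps}\Big( (FK^{-r})^{1/(r^2-r)}+K^{-1/(r^2-r)}+F^{-2/(r^3-r^2)} \Big). \]
\end{lemma}

\begin{proof}
This is \cite[Theorem 1]{HB17} with $\lambda_r\asymp FK^{-r}$. The bound given there increases with the length of the interval, so that length may be replaced by $K$.
\end{proof}

Put $\sigma(\kappa)=\kappa^3(c+\kappa)^{-1}(c+2\kappa)^{-1}$. We need three values of this function:
\begin{equation}\label{eq:sigma}
\sigma(1)=\nu,\qquad \sigma\big(\tfrac23\big)=\frac{8}{27c^2+54c+24}>2\rho,\qquad \sigma\big(\tfrac12-\rho\big)>\frac{1-6\rho}{\rho^{-1}-8}>\rho.
\end{equation}
For the last one, note that $(1-2\rho)^3>1-6\rho$ and $8(c+\frac12)(c+1)=\rho^{-1}-8$.

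\begin{lemma}\label{l2}
Let $\kappa\in\{1,\frac23,\frac12-\rho\}$ and $X^\kappa\ll K\ll X$. Let $\alpha,\beta$ be real, put $F=|\alpha|K^c+|\beta|K^\gamma$, and suppose that $0<F\ll X^{c+\delta}$ and $|\beta|K^\gamma\ll X^{1+\rho}$. If $I$ is an interval on which $x\asymp K$, then
\[ \sum_{k\in I}e(\alpha k^c+\beta k^\gamma)\ll K^{1+\eps}\big(X^{-\sigma(\kappa)}+F^{-1/24}\big). \]
\end{lemma}

\begin{proof}
We may assume that $F\ge1$. The phase $f(x)=\alpha x^c+\beta x^\gamma$ has derivatives
\begin{equation}\label{eq:der}
f^{(r)}(x)=(c)_r\,\alpha x^{c-r}+(\gamma)_r\,\beta x^{\gamma-r}.
\end{equation}

\smallskip

{\sl Case 1:} $F\le K^{5/2}$. The numbers $(c)_3$, $(c)_4$ and $(\gamma)_3$ are positive, while $(\gamma)_4$ is negative. Take $r=3$ if $\alpha\beta\ge0$, and $r=4$ otherwise. The two terms in \eqref{eq:der} then have the same sign, so $|f^{(r)}(x)|\asymp FK^{-r}$. For either $r$, Lemma \ref{l1} gives the bound $K^{1+\eps}(K^{-1/12}+F^{-1/24})$. This suffices, since $\sigma(\kappa)<\kappa/12$.

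\smallskip

{\sl Case 2:} $F>K^{5/2}$. We have $|\beta|K^\gamma\ll X^{1+\rho}\ll K^{9/4}$, and $(c)_r\ne0$ because $c\notin\mathbb N$. So the first term in \eqref{eq:der} dominates, and $|f^{(r)}(x)|\asymp FK^{-r}$ for every fixed $r$. Choose $r$ with $K^{r-2}<F\le K^{r-1}$. Then $r\ge4$ and $r-2\le(c+2\delta)/\kappa$. As $r$ is an integer and $\delta$ is small, it follows that $r\le c/\kappa+2$. Since $2(r-2)\ge r$, each of the three terms in parentheses in Lemma \ref{l1} is at most $K^{-1/(r^2-r)}$, and this is $O(X^{-\sigma(\kappa)})$.
\end{proof}

\begin{lemma}\label{l3}
Let $|\theta|\le X^\delta$ and $|h|\le X^\rho$, and suppose that $F=|\theta|X^c+|h|X^\gamma>0$. For any interval $I\subseteq(X/2,X]$, we have
\[ \sum_{p\in I}(\log p)\,e(\theta p^c+hp^\gamma)\ll X^{1+\eps}\big(X^{-\rho}+F^{-1/48}\big). \]
\end{lemma}

\begin{proof}
Write $f(x)=\theta x^c+hx^\gamma$. We may assume that $F\ge1$. Higher prime powers contribute $O(X^{1/2})$, so it is enough to bound $\sum_{n\in I}\Lambda(n)e(f(n))$. Heath-Brown's identity (\cite{HB82}, or \cite[Proposition 13.3]{IK04}) states that, for $n\le X$,
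\[ \Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{n_1\cdots n_{2j}=n\\ n_1,\dots,n_j\le X^{1/3}}}\mu(n_1)\cdots\mu(n_j)\log n_{2j}. \]
We insert this and split the variables into ranges $n_i\sim N_i$, with each $N_i\ge1$ a power of $2$. This gives $O(\log^6X)$ sums, in each of which $N_1\cdots N_{2j}\asymp X$. By grouping the variables, we shall write each sum as
\[ U=\sum_{m\asymp M}\ \sum_{\substack{k\asymp K\\ mk\in I}}a_mb_k\,e(f(mk)),\qquad MK\asymp X,\quad a_m,b_k\ll X^\eps. \]

\smallskip

{\sl Case 1: some product of the $N_i$ lies in $[X^{2\rho},2X^{1/3}]$.} Let $M$ be this product, so that $K\gg X^{2/3}$. By Cauchy's inequality,
\[ |U|^2\ll X^\eps K\sum_{m_1,m_2\asymp M}\bigg|\sum_{\substack{k\asymp K\\ m_1k,\,m_2k\in I}}e\big(\theta(m_1^c-m_2^c)k^c+h(m_1^\gamma-m_2^\gamma)k^\gamma\big)\bigg|. \]
The terms with $m_1=m_2$ contribute $O(MK)$ to the sum over $m_1,m_2$. To the others we apply Lemma \ref{l2} with $\kappa=\frac23$; its parameter $F$ now has order $F|m_1-m_2|/M$. Summing over $m_1,m_2$ and using \eqref{eq:sigma}, we obtain
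\[ |U|^2\ll X^{2+\eps}\big(M^{-1}+X^{-2\rho}+F^{-1/24}\big), \]
as required.

\smallskip

{\sl Case 2: there is no such product.} Then each $N_i$ is either less than $X^{2\rho}$ or greater than $2X^{1/3}$. The small $N_i$ have product less than $X^{2\rho}$, since otherwise a partial product would lie in $[X^{2\rho},X^{4\rho}]$. A large $N_i$ forces $n_i>X^{1/3}$, so there are at most two of these, and they have $i>j$. Hence some $N_i$ with $i>j$ is $\gg X^{1/2-\rho}$. We take $k=n_i$, so that $b_k=1$ or $b_k=\log k$, and we remove the logarithm by partial summation. Lemma \ref{l2}, with $\kappa=\frac12-\rho$, $\alpha=\theta m^c$ and $\beta=hm^\gamma$, now gives $U\ll X^{1+\eps}(X^{-\rho}+F^{-1/24})$.
\end{proof}

We now introduce the weight. Let $\Delta=\frac14X^{\gamma-1}$ and, for $n\sim X$, put
\begin{equation}\label{eq:omega}
\omega_X(n)=\sum_{m\in\mathbb Z}\phi_\Delta(n^\gamma+\Delta-m)=\sum_{h\in\mathbb Z}\widehat\phi(h\Delta)\,e(h\Delta)\,e(hn^\gamma),
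\end{equation}
where the second equality is Poisson's formula. Clearly $0\le\omega_X(n)\ll X^{1-\gamma}$. If $\omega_X(n)>0$, then some integer $m$ satisfies $n^\gamma<m<n^\gamma+2\Delta\le(n+1)^\gamma$. Thus $\omega_X$ is supported on $\mathcal N_\gamma$. Define
\[ S(\theta;X)=\sum_{p\sim X}\omega_X(p)(\log p)\,e(\theta p^c),\qquad T(\theta;X)=\sum_{n\sim X}\omega_X(n)\,e(\theta n^c). \]

\begin{lemma}\label{l4}
For $|\theta|\le X^\delta$, we have
\begin{align}
S(\theta;X)&\ll X^{1-\delta}+X^{1+\eps}(1+|\theta|X^c)^{-1/48},\label{eq:S}\\
T(\theta;X)&\ll X^{1-\nu+\rho}+X(1+|\theta|X^c)^{-1}.\label{eq:T}
\end{align}
Moreover, if $I\subseteq(X/2,X]$ is an interval of length $|I|\gg X^{1-\delta/2}$, then
\begin{equation}\label{eq:short}
\sum_{p\in I}\omega_X(p)\log p\gg|I|.
\end{equation}
\end{lemma}

\begin{proof}
We insert the Fourier series \eqref{eq:omega} into the three sums. Its constant term is $1$, and the moduli of its coefficients have sum $O(X^{1-\gamma})$. As $\rho>1-\gamma$, the rapid decay of $\widehat\phi$ shows that the terms with $|h|>X^\rho$ contribute $O(1)$.

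For $1\le|h|\le X^\rho$, we use Lemma \ref{l3} for the sums over primes, and Lemma \ref{l2} with $\kappa=1$ for $T$. In both lemmas $F\ge X^\gamma$, and we have $\gamma/48>\rho$ and $\gamma/24>\nu$. These $h$ therefore contribute $O(X^{2-\gamma-\rho+\eps})=O(X^{1-\delta})$ to the sums over primes, and $O(X^{2-\gamma-\nu+\eps})=O(X^{1-\nu+\rho})$ to $T$.

It remains to treat $h=0$. For \eqref{eq:S}, we use Lemma \ref{l3} or the trivial bound. For \eqref{eq:T}, put $F=|\theta|X^c$. When $F\ge X/(2c)$, Lemma \ref{l2} gives $O(X^{1-\nu+\eps})$. When $F<X/(2c)$, we use the trivial bound and the Kusmin--Landau inequality \cite[Theorem 2.1]{GK91}: if $f'$ is continuous and monotone with $0<\lambda\le|f'|\le\frac12$ on an interval, then the sum of $e(f(n))$ over that interval is $O(\lambda^{-1})$. Here $\lambda\asymp F/X$, and we get $O(X/(1+F))$.

Finally, Hoheisel's theorem (\cite{Ho30}, or \cite[\S10.5]{IK04}) provides a constant $\vartheta<1$ such that $\sum_{x<p\le x+y}\log p=(1+o(1))y$ as $x\to\infty$, uniformly for $x^\vartheta\le y\le x$. Since $\delta$ is small, the term $h=0$ contributes $(1+o(1))|I|$ to the sum in \eqref{eq:short}. This dominates the error $O(X^{1-\delta})$.
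\end{proof}

Let $\mathcal P_t$ be the set of sums of exactly $t$ terms $p^c$ with $p\in\mathcal N_\gamma$, and let $\mathcal P_0=\{0\}$.

\begin{lemma}\label{l5}
Fix $t\ge0$ and put $\lambda=1-\gamma/c$. For large $M$, there is a set $\mathcal A\subseteq\mathcal P_t\cap[0,M]$ whose elements differ by at least $1$ and which satisfies $|\mathcal A|\gg M^{1-\lambda^t-\eps}$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial, and we argue by induction. Let $Y^c=M/2$. By \eqref{eq:short} and the bound $\omega_Y\ll Y^{1-\gamma}$, there are $\gg Y^{\gamma-\eps}\gg M^{1-\lambda-\eps}$ primes $p\sim Y$ in $\mathcal N_\gamma$. Distinct elements of $\mathcal N_\gamma\cap(Y/2,Y]$ differ by $\gg Y^{1-\gamma}$. Their $c$th powers therefore differ by at least $M_1+1$, for some $M_1\asymp Y^{c-\gamma}\asymp M^\lambda$.

Let $\mathcal A_1$ be the set given by the lemma for $t-1$ and $M_1$. With $p$ as above and $a\in\mathcal A_1$, the numbers $p^c+a$ lie in $\mathcal P_t\cap[0,M]$ and differ by at least $1$. Their number is $\gg M^{1-\lambda-\eps}M_1^{1-\lambda^{t-1}-\eps}\gg M^{1-\lambda^t-2\eps}$.
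\end{proof}

\section{Proof of Theorem \ref{thm1}}

Take $t=\lceil2c\log c\rceil$ and $u=\lceil\frac35c+\frac52\rceil$. Then
\[ s_0=2t+2u+1<4c\log c+\tfrac65c+10\le s. \]
We first solve the inequality with $s_0$ variables. Since $\rho<\nu/6$ and $\delta$ is small,
\begin{equation}\label{eq:u}
2u(\nu-\rho)>\frac{c+25/6}{c^2+3c+2}>\frac1c+\delta.
\end{equation}
Also $1-\gamma/c<1-c^{-1}+\frac13c^{-2}<e^{-1/c}$, so $(1-\gamma/c)^t<c^{-2}$. Put
\[ X=N^{1/c},\qquad Y=X/(8u),\qquad \tau=X^{-\delta/2},\qquad W=\tau N,\qquad L=\log N. \]
Lemma \ref{l5} with $M=N/8$ provides a set $\mathcal A$ with
\begin{equation}\label{eq:A}
|\mathcal A|\gg NX^{-1/c-\eps}.
\end{equation}
Write
\[ A(\theta)=\sum_{a\in\mathcal A}e(\theta a),\qquad G(\theta)=S(\theta;Y)^uA(\theta)=\sum_zw(z)e(\theta z). \]
The weights $w(z)$ are non-negative and supported on $\mathcal P_{t+u}\cap[0,N/4]$. By \eqref{eq:short}, we have $G(0)\gg Y^u|\mathcal A|$. For real $y$, define
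\begin{align}
R(y)&=\sum_{p\sim X}\omega_X(p)(\log p)\sum_{z,z'}w(z)w(z')\,\phi_\tau(p^c+z+z'-y)\label{eq:R1}\\
&=\int_{\mathbb R}S(\theta;X)\,G(\theta)^2\,e(-y\theta)\,\widehat\phi(\tau\theta)\,d\theta.\label{eq:R2}
\end{align}
We shall prove that $R(N)\gg\Xi$, where $\Xi=G(0)^2X/N$. Large $\theta$ are handled by the estimate
\begin{equation}\label{eq:tail}
\int_{|\theta|>Y^\delta}\widehat\phi(\tau\theta)\,d\theta\ll N^{-2},
\end{equation}
which holds because $\tau Y^\delta\gg X^{\delta/2}$.

\subsection{A mean value}

Let
\[ J=\int_{\mathbb R}|G(\theta)|^2\,\widehat\phi(\tau\theta)\,d\theta=\sum_{z,z'}w(z)w(z')\,\phi_\tau(z-z'). \]
Since $\phi\ge0$, the last sum can only increase if we replace each weight $\log p$ by $L$ and let the $2u$ primes from $S(\theta;Y)$ run over all integers $n\sim Y$. Thus
\[ J\le L^{2u}\int_{\mathbb R}|T(\theta;Y)|^{2u}|A(\theta)|^2\,\widehat\phi(\tau\theta)\,d\theta. \]
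For $|\theta|\le Y^\delta$ we use \eqref{eq:T}. For other $\theta$ we use \eqref{eq:tail} and $|T(\theta;Y)|\le T(0;Y)\ll Y$. This gives
\[ J\ll L^{2u}Y^{2u}\bigg(\frac{|\mathcal A|^2}{N}+X^{-2u(\nu-\rho)}\int_{\mathbb R}|A(\theta)|^2\,\widehat\phi(\tau\theta)\,d\theta\bigg). \]
The elements of $\mathcal A$ differ by at least $1$, so the last integral equals $\phi(0)|\mathcal A|/\tau$. By \eqref{eq:u} and \eqref{eq:A}, the second term in parentheses is dominated by the first. Hence
\begin{equation}\label{eq:J}
J\ll L^{2u}G(0)^2/N.
\end{equation}

\subsection{The variation of $R$}

Suppose that $|y-N|\le W$. Then
\[ e(-y\theta)-e(-N\theta)\ll\min(1,W|\theta|)\le(\tau N|\theta|)^{1/48}. \]
This factor is small precisely where $S(\theta;X)$ may be large. Indeed, for $|\theta|\le Y^\delta$, the bound \eqref{eq:S} gives
\[ S(\theta;X)\big(e(-y\theta)-e(-N\theta)\big)\ll X^{1-\delta}+X^{1+\eps}\tau^{1/48}\ll X^{1-\delta/100}. \]
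For other $\theta$ we use \eqref{eq:tail} and $|S(\theta;X)|\le LT(0;X)\ll LX$. From \eqref{eq:R2} and \eqref{eq:J}, we conclude that
\begin{equation}\label{eq:var}
R(y)-R(N)\ll X^{1-\delta/100}J+LXG(0)^2N^{-2}\ll\Xi X^{-\delta/200}.
\end{equation}

\subsection{The average of $R$}

Fix $z,z'$ in the support of $w$, so that $N/2\le N-z-z'\le N$. The positive $x$ with
\[ 0\le N-z-z'-x^c\le W/2 \]
form an interval $I\subseteq(X/2,X]$ of length $\asymp\tau X=X^{1-\delta/2}$. For $p\in I$, the function $y\mapsto\phi_\tau(p^c+z+z'-y)$ has integral $1$ and is supported in $[N-W,N+W]$. All terms in \eqref{eq:R1} are non-negative, so \eqref{eq:short} yields
\[ \frac1{2W}\int_{N-W}^{N+W}R(y)\,dy\gg\frac{\tau X}{W}\sum_{z,z'}w(z)w(z')=\Xi. \]
Together with \eqref{eq:var}, this shows that $R(N)\gg\Xi$ for large $N$.

Some term of \eqref{eq:R1} with $y=N$ is therefore positive. Hence $\mathcal P_{s_0}$ has an element within $\tau=N^{-\delta/(2c)}$ of $N$. To pass from $s_0$ to $s$ variables, fix a prime $p_0\in\mathcal N_\gamma$ and apply this conclusion to $N-(s-s_0)p_0^c$. The theorem follows with $\eta=\delta/(3c)$. \qed

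\end{document}
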